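\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Kl}{\mathcal{K}l}
\newcommand{\Set}{\mathsf{Set}}
\newcommand{\inl}{\mathsf{inl}}
\newcommand{\inr}{\mathsf{inr}}
\newcommand{\beh}{\mathsf{beh}}
\newcommand{\cl}{\mathsf{cl}}
\newcommand{\kto}{\multimap}
\newcommand{\sle}{\sqsubseteq}
\newcommand{\sge}{\sqsupseteq}
\newcommand{\lift}[1]{\mathrel{\widehat{#1}}}
\newcommand{\rel}{\mathrel{\Box}}

\begin{document}

\title{Weak bisimulation over arbitrary ordered saturation monads}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{coalgebra, weak bisimulation, behavioural equivalence, saturation, monad, left distributivity, least fixed point}

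\begin{abstract}
Brengos proved that weak bisimilarity for coalgebras over an ordered saturation monad is strong bisimilarity on the saturated coalgebra, provided that cotupling is monotonic and the monad weakly lax preserves pullbacks. We determine what happens when both assumptions are dropped. In the first part of the paper we show that saturation alone equips the Kleisli category with non-empty countable joins, over which composition distributes on the left. In the second part we deduce that, for every ordered saturation monad on sets and every countably branching coalgebra, weak bisimilarity is the behavioural equivalence of the saturated coalgebra. This is optimal: on a system with $\aleph_1$ states weak bisimilarity need not be transitive, and on a finite system it may differ from Aczel--Mendler bisimilarity on the saturation. We also characterize the monads for which the two approaches yield the same equivalence relations on all coalgebras. Finally, we answer a question of Brengos by showing that saturation need not be a least fixed point.
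\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

Milner's weak bisimulation for labelled transition systems \cite{Milner} can be introduced in two ways. One may ask that each single step of a process be matched by a weak step of the other process. One may also close the system under silent moves first, and then take strong bisimulations on the result. The first approach gives a convenient proof method, and the second makes the theory of strong bisimulation available. The fact that they agree lets us use both.

Brengos \cite{Brengos15} carried this picture over to coalgebras $\alpha:X\to TX$ whose type is an \emph{ordered saturation monad}. For such a monad each $\alpha$ has a reflexive and transitive closure $\alpha^{*}$ in the Kleisli category. His comparison theorem \cite[Theorem~6.8]{Brengos15} states that the greatest weak bisimulation on $\alpha$ is the greatest strong bisimulation on $\alpha^{*}$. It has two assumptions: cotupling is monotonic, and $T$ weakly lax preserves pullbacks. The second one includes weak preservation of pullbacks. Hence it excludes neighbourhood systems \cite{HansenKupke} and systems weighted in a non-distributive quantale \cite{GummSchroeder}.

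Subsequent work mostly replaced the single-step definition by one in terms of kernels or of the saturated system \cite{Brengos14,BMP,GonPat,Tsampas}. Goncharov and Pattinson \cite{GonPat} reduce their weak equivalences to kernel bisimulation on a transformed system, for monads enriched over directed complete orders and equipped with an algebraic operation such as a join. Brengos, Miculan and Peressotti \cite[Theorem~3.12]{BMP} prove that saturation exists in left distributive $\omega$-cpo enriched categories with binary joins. In these results the algebraic operation, or the left distributive join, is an assumption.

The aim of this paper is to compare the two approaches with no assumption on the ordered saturation monad $T$. The starting point is that left distributive joins are a \emph{consequence} of saturation. We prove the following.
\begin{itemize}
\item The Kleisli category of $T$ carries a canonical order with the same saturation, monotonic cotupling and left distributive non-empty countable joins (Theorem~\ref{thm:structure}).
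\item If $T$ is a monad on $\Set$, the greatest weak bisimulation always exists. On every countably branching coalgebra $\alpha$ it is the behavioural equivalence of $\alpha^{*}$ (Theorem~\ref{thm:main}). This is our main result.
\item A single condition on $T$ is necessary and sufficient for the two approaches to give the same equivalence relations on all coalgebras (Theorem~\ref{thm:criterion}). In particular, the conclusion of \cite[Theorem~6.8]{Brengos15} needs only weak preservation of kernel pairs (Corollary~\ref{cor:kernel}).
\item In the main result countability cannot be dropped, and behavioural equivalence cannot be replaced by Aczel--Mendler bisimilarity (Theorem~\ref{thm:counter}).
\item The saturation $\alpha^{*}$ is always a fixed point of $x\mapsto 1\vee x\cdot\alpha$, but not always the least one (Theorems~\ref{thm:fix} and \ref{thm:notleast}). This settles the problem posed in \cite[Remark~5.3]{Brengos15}.
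\end{itemize}

Some of our tools are known. We describe weak bisimulations by the lax relation lifting of Hughes and Jacobs \cite{HughesJacobs}. The witness built in Lemma~\ref{lem:witness} is a variant of Seal's Kleisli extension \cite{Seal}, which is defined for monads assumed to have all joins. Marti and Venema \cite{MartiVenema} showed that suitable lax extensions capture behavioural equivalence without weak preservation of pullbacks; see \cite{Relators} for recent developments. So the case of monads with all joins is close to known results. The new points are that no joins have to be assumed, and that the countable ones we obtain mark the exact range of the theorem.

Section~\ref{sec:basics} fixes the notation. In Section~\ref{sec:joins} we construct the joins, and in Section~\ref{sec:weak} we use them to compare the two approaches. Section~\ref{sec:counter} shows that the comparison is optimal. Section~\ref{sec:fix} deals with fixed points, and Section~\ref{sec:summary} summarizes the results and lists what is left open.

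\section{Basic notions and properties}\label{sec:basics}

We use standard category theory and coalgebra \cite{Rutten}, and we assume the axiom of choice.

\subsection{Monads and saturation}
Let $(T,\mu,\eta)$ be a monad on a category $\mathsf{C}$. We write $f:X\kto Y$ for an arrow of the Kleisli category $\Kl(T)$, that is, for $f:X\to TY$ in $\mathsf{C}$. Kleisli composition is denoted by $g\cdot f$ and identities by $1$. An arrow of the form $\eta\circ f$ with $f$ in $\mathsf{C}$ is called \emph{pure} and is denoted simply by $f$. Coproducts of $\mathsf{C}$ are coproducts in $\Kl(T)$. We write $\inl,\inr$ for coprojections, $[f,g]$ for cotuples and $\nabla=[1,1]$.

If $\mathsf{C}=\Set$, $u\in TX$ and $\sigma:X\kto Y$, then $u[\sigma]=\mu_Y(T\sigma(u))$ is the result of \emph{substituting} $\sigma$ in $u$. Thus $(\sigma\cdot f)(x)=f(x)[\sigma]$ and $Tf(u)=u[\eta\circ f]$.

The category $\Kl(T)$ is \emph{order enriched} if its hom-sets are posets and composition is monotonic in each argument. It is \emph{$\omega$-cpo enriched} if, moreover, ascending $\omega$-chains have suprema and composition preserves them. \emph{Cotupling is monotonic} if $f_i\leqslant g_i$ for all $i$ implies $[f_i]_i\leqslant[g_i]_i$. We call $\beta:X\kto X$ \emph{saturated} if $1\leqslant\beta$ and $\beta\cdot\beta\leqslant\beta$.

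\begin{defi}[{\cite[Section~5]{Brengos15}}]
A monad $T$ with an order enriched Kleisli category is an \emph{ordered saturation monad} if each $\alpha:X\kto X$ has a \emph{saturation} $\alpha^{*}:X\kto X$ such that:
\begin{itemize}
\item[(S1)] $1\leqslant\alpha^{*}$;
\item[(S2)] $\alpha\leqslant\alpha^{*}$;
\item[(S3)] $\alpha^{*}\cdot\alpha^{*}\leqslant\alpha^{*}$;
\item[(S4)] $\alpha^{*}\leqslant\beta$ for each saturated $\beta$ with $\alpha\leqslant\beta$;
\item[(S5)] $f\cdot\alpha\rel\beta\cdot f$ implies $f\cdot\alpha^{*}\rel\beta^{*}\cdot f$, for each pure $f:X\to Y$, each $\beta:Y\kto Y$ and $\Box\in\{\leqslant,\geqslant\}$.
\end{itemize}
\end{defi}

No joins are required in this definition, and the order need not be pointwise. We will use the following sufficient condition.

\begin{thm}[{\cite[Theorem~5.7]{Brengos15}}]\label{thm:cpo}
Let $\Kl(T)$ be $\omega$-cpo enriched with binary joins in all hom-sets. Suppose that $f\cdot\alpha\rel\beta\cdot f$ implies $f\cdot(\alpha\vee1)\rel(\beta\vee1)\cdot f$ for pure $f$ and $\Box\in\{\leqslant,\geqslant\}$. Then $T$ is an ordered saturation monad, with $\alpha^{*}=\bigvee_n(1\vee\alpha)^n$. \qed
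\end{thm}

\begin{exa}\label{exa:KL}
For a complete lattice $L$, let $\mathcal{K}_LX$ be the set of monotonic maps $L^X\to L$, ordered pointwise. This is a monad with $\eta(x)(v)=v_x$ and $t[\sigma](v)=t(x\mapsto\sigma(x)(v))$. For $L=2$ it is the monotone neighbourhood monad. A coalgebra $\alpha$ amounts to a monotonic map $L^X\to L^X$, where $\alpha(v)_x=\alpha(x)(v)$, and the saturated coalgebras are the closure operators. Let $\alpha^{\mu}(v)$ be the least $w$ with $v\leqslant w$ and $\alpha(w)\leqslant w$. Then $\alpha^\mu$ is the least closure operator above $\alpha$, so it satisfies (S1)--(S4).

To check (S5), suppose first that $f\cdot\alpha\leqslant\beta\cdot f$, that is, $\alpha(v\circ f)\leqslant\beta(v)\circ f$ for all $v\in L^Y$. Then $w=\beta^\mu(v)\circ f$ satisfies $v\circ f\leqslant w$ and $\alpha(w)\leqslant w$. Hence $\alpha^\mu(v\circ f)\leqslant\beta^\mu(v)\circ f$. For the opposite inequality put $w=\alpha^\mu(v\circ f)$, and let $w'\in L^Y$ be greatest with $w'\circ f\leqslant w$. Then $v\leqslant w'$ and $\beta(w')\circ f\leqslant\alpha(w'\circ f)\leqslant w$. So $\beta(w')\leqslant w'$, and $\beta^\mu(v)\circ f\leqslant w$.
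\end{exa}

\subsection{Strong and weak bisimulation}
Let $T$ be a monad on $\Set$ and let $\beta:X\to TX$ be a coalgebra. A relation $R\subseteq X\times X$ with projections $\pi_1,\pi_2$ is a \emph{strong} (or \emph{Aczel--Mendler}) \emph{bisimulation} on $\beta$ if some $\gamma:R\to TR$ makes both projections homomorphisms. An equivalence relation $E$ with quotient map $p$ is a \emph{congruence} of $\beta$ if $Tp(\beta(x))=Tp(\beta(y))$ for all $(x,y)\in E$. There is a greatest strong bisimulation $\sim_\beta$, and a greatest congruence $\simeq_\beta$, called \emph{behavioural equivalence} \cite{AczMen,Rutten}. If a final coalgebra exists, then $\simeq_\beta$ is the kernel of the homomorphism $\beh_\beta$ into it.

The functor $T$ \emph{weakly preserves kernel pairs} if, for each $f:X\to Y$ with kernel $E$ and all $u,v\in TX$ with $Tf(u)=Tf(v)$, some $w\in TE$ satisfies $T\pi_1(w)=u$ and $T\pi_2(w)=v$. In this case each congruence is clearly a strong bisimulation.

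\begin{defi}[{\cite[Definition~6.1]{Brengos15}}]
Let $T$ be an ordered saturation monad on $\Set$. A symmetric relation $R\subseteq X\times X$ is a \emph{weak bisimulation} on $\alpha:X\to TX$ if there is $\gamma:R\to TR$ with
\[
\alpha\cdot\pi_1\leqslant\pi_1\cdot\gamma\qquad\text{and}\qquad\pi_2\cdot\gamma\leqslant\alpha^{*}\cdot\pi_2 .
\]
\end{defi}

\section{Joins in ordered saturation monads}\label{sec:joins}

In this section $T$ is an ordered saturation monad on a category $\mathsf{C}$ with countable coproducts. Our goal is to extract joins from the saturation operator. The idea is that saturating a single silent step gives a binary choice, and saturating an infinite chain of silent steps gives a countable choice.

\begin{lem}\label{lem:basic}
The following hold.
\begin{enumerate}
\item $\alpha^{*}\cdot\alpha^{*}=\alpha^{*}$, and $\beta^{*}=\beta$ for saturated $\beta$. In particular $1^{*}=1$.
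\item If $f$ is pure and $f\cdot\alpha=\beta\cdot f$, then $f\cdot\alpha^{*}=\beta^{*}\cdot f$.
\item $(\alpha+1_Z)^{*}=\alpha^{*}+1_Z$.
\end{enumerate}
\end{lem}
\begin{proof}
Item (1) is immediate from (S1)--(S4), and (2) follows from the two halves of (S5). For (3) apply (2) to the two coprojections.
\end{proof}

\subsection{The canonical order}
Put $\theta_X=\inr\cdot\nabla:X+X\kto X+X$ and $j_X=\theta_X^{*}\cdot\inl$. For $f,g:X\kto Y$ define
\[
f\vee g:=[f,g]\cdot j_X,\qquad\qquad f\sle g\ :\Longleftrightarrow\ [f,1_Y]\leqslant[g,1_Y].
\]

\begin{lem}\label{lem:vee}
For $f,g:X\kto Y$ we have:
\begin{enumerate}
\item $k\cdot(f\vee g)=k\cdot f\vee k\cdot g$ for each $k:Y\kto Z$;
\item $(f\vee g)\cdot h=f\cdot h\vee g\cdot h$ for each pure $h:W\to X$;
\item $f\vee f=f$;
\item $f\leqslant f\vee g$ and $g\leqslant f\vee g$.
\end{enumerate}
\end{lem}
\begin{proof}
Item (1) holds by definition. Since $(h+h)\cdot\theta_W=\theta_X\cdot(h+h)$, Lemma~\ref{lem:basic}(2) gives $(h+h)\cdot j_W=j_X\cdot h$, which proves (2). Similarly, $\nabla\cdot\theta_X=1\cdot\nabla$ gives $\nabla\cdot j_X=1$, which proves (3). By (S1) and (S2) we have $\inl\leqslant j_X$ and $\inr=\theta_X\cdot\inl\leqslant j_X$. Composing with $[f,g]$ yields (4).
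\end{proof}

Applying (2) to coprojections we get, for any coproduct that exists,
\begin{equation}\label{eq:cotuple}
[f_i]_i\vee[g_i]_i=[f_i\vee g_i]_i .
\end{equation}

\begin{lem}\label{lem:order}
The relation $\sle$ is a partial order contained in $\leqslant$, and $\vee$ is its binary join. Composition and arbitrary cotupling are monotonic for $\sle$.
\end{lem}
\begin{proof}
Reflexivity and transitivity are clear. Precomposition with $\inl$ shows that $f\sle g$ implies $f\leqslant g$, so $\sle$ is antisymmetric. Precomposition with $1_X+h$ shows that
\begin{equation}\label{eq:context}
f\sle g\quad\text{implies}\quad[f,h]\leqslant[g,h]\ \text{ for each }h:Z\kto Y.
\end{equation}
By Lemma~\ref{lem:vee} and \eqref{eq:cotuple} we have $[f,1]\leqslant[f,1]\vee[g,1]=[f\vee g,1]$. Thus $f\sle f\vee g$, and likewise $g\sle f\vee g$. Now let $f\sle k$ and $g\sle k$. Using \eqref{eq:context} twice, with a permutation of summands, we get
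\[
[f,g,1]\leqslant[k,g,1]\leqslant[k,k,1].
\]
Precomposition with $j_X+1_Y$ gives $[f\vee g,1]\leqslant[k\vee k,1]=[k,1]$. So $\vee$ is the join, and $f\sle g$ if and only if $f\vee g=g$.

Hence postcomposition is monotonic by Lemma~\ref{lem:vee}(1), and cotupling is monotonic by \eqref{eq:cotuple}. Precomposition with any $h:W\kto X$ is monotonic because $[f\cdot h,1]=[f,1]\cdot(h+1)$.
\end{proof}

\subsection{Saturation and the canonical order}

\begin{lem}\label{lem:above}
For each $\alpha:X\kto X$ we have $1\sle\alpha^{*}$ and $\alpha\sle\alpha^{*}$.
\end{lem}
\begin{proof}
By Lemma~\ref{lem:basic}(3), conditions (S1) and (S2) for $\alpha+1_X$ read $1+1\leqslant\alpha^{*}+1$ and $\alpha+1\leqslant\alpha^{*}+1$. It remains to compose with $\nabla$.
\end{proof}

The next lemma strengthens (S5). It allows us to pass from the given order to the canonical one.

\begin{lem}\label{lem:transfer}
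Let $f:X\to Y$ be pure. If $f\cdot\alpha\leqslant\beta\cdot f$, then $f\cdot\alpha^{*}\sle\beta^{*}\cdot f$. If $f\cdot\alpha\geqslant\beta\cdot f$, then $f\cdot\alpha^{*}\sge\beta^{*}\cdot f$.
\end{lem}
\begin{proof}
Let $f\cdot\alpha\rel\beta\cdot f$. By (S5) we may assume that $\alpha$ and $\beta$ are saturated.

For a saturated $\gamma:Z\kto Z$ and a pure $g:X\to Z$, consider the endomorphism $\gamma_g=\inr\cdot\gamma\cdot[g,1]$ of $X+Z$ and put $\delta=1\vee\gamma_g$. As $1\sle\gamma$, we have $\delta\cdot\inr=\inr\cdot(1\vee\gamma)=\inr\cdot\gamma$. Therefore $\delta\cdot\gamma_g=\gamma_g$ and $\delta\cdot\delta=\delta\vee\delta\cdot\gamma_g=\delta$. So $\gamma_g^{*}\leqslant\delta$ by (S4), while $\delta\sle\gamma_g^{*}$ by Lemma~\ref{lem:above}. Thus $\gamma_g^{*}=\delta$, and
\begin{equation}\label{eq:fresh}
\gamma_g^{*}\cdot\inl=\inl\vee\inr\cdot\gamma\cdot g .
\end{equation}
The pure arrow $1+f:X+X\to X+Y$ satisfies
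\[
(1+f)\cdot\alpha_{1}=\inr\cdot f\cdot\alpha\cdot\nabla\ \rel\ \inr\cdot\beta\cdot f\cdot\nabla=\beta_f\cdot(1+f).
\]
Apply (S5), precompose with $\inl$ and use \eqref{eq:fresh}. This gives
\[
\inl\vee\inr\cdot f\cdot\alpha\ \rel\ \inl\vee\inr\cdot\beta\cdot f .
\]
Composing with $[k,1]$ we get $k\vee f\cdot\alpha\rel k\vee\beta\cdot f$ for every $k:X\kto Y$. If $\Box$ is $\leqslant$, take $k=\beta\cdot f$. Then $\beta\cdot f\leqslant\beta\cdot f\vee f\cdot\alpha\leqslant\beta\cdot f$, so $f\cdot\alpha\sle\beta\cdot f$. If $\Box$ is $\geqslant$, take $k=f\cdot\alpha$ and argue in the same way.
\end{proof}

\begin{thm}\label{thm:structure}
Let $T$ be an ordered saturation monad on a category with countable coproducts.
\begin{enumerate}
\item With the order $\sle$, the monad $T$ is an ordered saturation monad with the same saturation, and arbitrary cotupling is monotonic.
\item Each non-empty countable family of parallel arrows has a join for $\sle$. Moreover, $k\cdot\bigvee_nf_n=\bigvee_nk\cdot f_n$ for all $k$, and $(\bigvee_nf_n)\cdot h=\bigvee_nf_n\cdot h$ for all pure $h$.
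\item If binary cotupling is monotonic for $\leqslant$, then $\sle$ and $\leqslant$ coincide.
\end{enumerate}
\end{thm}
\begin{proof}
(1) Order enrichment and monotonicity of cotupling were shown in Lemma~\ref{lem:order}. Conditions (S1)--(S3) follow from Lemmas~\ref{lem:above} and \ref{lem:basic}(1), and (S5) follows from Lemma~\ref{lem:transfer}. If $\beta$ is saturated and $\alpha\sle\beta$, then Lemma~\ref{lem:transfer} with $f=1$ gives $\alpha^{*}\sle\beta^{*}=\beta$. This is (S4).

(2) Let $s$ be the pure endomorphism of $\coprod_{n\in\mathbb{N}}X$ with $s\cdot\mathsf{in}_n=\mathsf{in}_{n+1}$, and put $o_X=s^{*}\cdot\mathsf{in}_0$. By (1) we have $s^n\sle s^{*}$, so $\mathsf{in}_n\sle o_X$ for all $n$. The codiagonal $c=[1]_n$ satisfies $c\cdot s=1\cdot c$. Hence $c\cdot o_X=1$ by Lemma~\ref{lem:basic}(2).

Given $f_n:X\kto Y$ for $n\in\mathbb{N}$, put $F=[f_n]_n\cdot o_X$. Then $f_n\sle F$ for all $n$. If $f_n\sle k$ for all $n$, then $F\sle[k]_n\cdot o_X=k\cdot c\cdot o_X=k$. So $F$ is the join. The formula for $F$ shows that postcomposition preserves it. For pure $h:W\to X$ the arrow $\coprod_nh$ commutes with the shifts. Thus $(\coprod_nh)\cdot o_W=o_X\cdot h$, and precomposition with $h$ preserves the join too.

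(3) is immediate from the definition of $\sle$.
\end{proof}

It follows that the distributivity assumed in \cite{BMP} and used in \cite{Brengos15} is necessary for saturation.

\begin{cor}
Let $\mathsf{C}$ have countable coproducts, and let $T$ be a monad on $\mathsf{C}$ such that $\Kl(T)$ is $\omega$-cpo enriched and binary cotupling is monotonic. Then $T$ is an ordered saturation monad if and only if the hom-sets have binary joins satisfying items \textup{(1)} and \textup{(2)} of Lemma~\ref{lem:vee}.
\end{cor}
\begin{proof}
Combine Theorems~\ref{thm:structure} and \ref{thm:cpo}.
\end{proof}

It is observed in \cite[Section~9]{Brengos15} that the subdistribution monad has no saturation for its pointwise order. We can now see that a different order would not help. For a semiring $S$, let $\mathcal{M}_S$ be the monad of $S$-valued functions with finite support, or with countable support if $S$ is a complete semiring.

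\begin{cor}
If an ordered saturation monad on $\Set$ has a monad morphism to $\mathcal{M}_S$, then $1+1=1$ in $S$. In particular, no order makes the distribution monad or the subdistribution monad an ordered saturation monad.
\end{cor}
\begin{proof}
The element $\eta(x)\vee\eta(y)$ is sent to some $r\cdot x+r'\cdot y$, and this operation inherits the semilattice laws. Commutativity gives $r=r'$, idempotence gives $r+r=1$, and associativity gives $r^2=r$. Hence $1=r^2+r^2=r(r+r)=r$. The two named monads are submonads of $\mathcal{M}_{[0,\infty]}$.
\end{proof}

\section{Weak bisimulation and behavioural equivalence}\label{sec:weak}

Throughout this section $T$ is an arbitrary ordered saturation monad on $\Set$ and $\alpha:X\to TX$ is a coalgebra. By Theorem~\ref{thm:structure} the order $\sle$ is pointwise. So each $TX$ is a poset with non-empty countable joins, $u[\sigma]$ is monotonic in $u$ and in $\sigma$, and $u\mapsto u[\sigma]$ preserves these joins.

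For $R\subseteq X\times X$ and $u,v\in TX$ we write, following \cite{HughesJacobs},
\[
u\lift{R}v\quad\text{if}\quad u\sle T\pi_1(w)\text{ and }T\pi_2(w)\sle v\text{ for some }w\in TR .
\]
Clearly $R\subseteq R'$ implies $\widehat{R}\subseteq\widehat{R'}$.

\begin{lem}\label{lem:pointwise}
For a symmetric relation $R$ on $X$ the following are equivalent:
\begin{enumerate}
\item $R$ is a weak bisimulation on $\alpha$;
\item $\alpha^{*}(x)\lift{R}\alpha^{*}(y)$ for all $(x,y)\in R$;
\item $\alpha(x)\lift{R}\alpha^{*}(y)$ for all $(x,y)\in R$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\gamma$ witness (1). Lemma~\ref{lem:transfer} gives $\alpha^{*}\cdot\pi_1\sle\pi_1\cdot\gamma^{*}$ and $\pi_2\cdot\gamma^{*}\sle\alpha^{*}\cdot\pi_2$, which is (2). Since $\alpha\sle\alpha^{*}$, (2) implies (3). Given (3), choose a witness $\gamma(x,y)$ for each pair. The required inequalities hold for $\sle$, and hence for $\leqslant$.
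\end{proof}

\begin{lem}\label{lem:sound}
The following hold.
\begin{enumerate}
\item Any union of weak bisimulations on $\alpha$ is a weak bisimulation.
\item If $R$ is a strong bisimulation on $\alpha^{*}$, then $R\cup R^{-1}$ is a weak bisimulation on $\alpha$. This applies to the graph of any homomorphism from $\alpha$ to itself.
\item The equivalence relation generated by a weak bisimulation on $\alpha$ is a congruence of $\alpha^{*}$.
\end{enumerate}
\end{lem}
\begin{proof}
Items (1) and (2) follow from Lemma~\ref{lem:pointwise}. For the last claim in (2), note that a homomorphism from $\alpha$ to itself is one from $\alpha^{*}$ to itself, so its graph is a strong bisimulation on $\alpha^{*}$.

For (3) we argue as in \cite[Lemma~6.4]{Brengos15}. Let $p$ be the quotient map of the equivalence relation generated by a weak bisimulation $R$. Let $(x,y)\in R$, and let $w$ witness $\alpha^{*}(x)\lift{R}\alpha^{*}(y)$. Then
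\[
Tp(\alpha^{*}(x))\sle T(p\circ\pi_1)(w)=T(p\circ\pi_2)(w)\sle Tp(\alpha^{*}(y)).
\]
By symmetry of $R$ the two ends are equal. So $Tp\circ\alpha^{*}$ is constant on the classes of the generated equivalence relation.
\end{proof}

\subsection{Countably branching coalgebras}
An element $u\in TX$ is \emph{supported} by $U\subseteq X$ if it lies in the image of $TU\to TX$. Let $\kappa$ be an infinite cardinal. We say that $\alpha$ has \emph{branching below $\kappa$} if each $\alpha(x)$ is supported by a set of size less than $\kappa$. For $\kappa=\aleph_1$ we call $\alpha$ \emph{countably branching}. This is the case whenever $X$ is countable, but it puts no bound on $X$.

We say that $T$ has \emph{$\kappa$-small joins} if each $(TX,\sle)$ has joins of non-empty subsets of size less than $\kappa$, and all substitutions preserve them. By Theorem~\ref{thm:structure}, $T$ always has $\aleph_1$-small joins.

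\begin{lem}\label{lem:witness}
Let $T$ have $\kappa$-small joins, and let $p:X\to Y$ be a surjection with kernel $E$. If $u\in TX$ is supported by a set of size less than $\kappa$ and $Tp(u)\sle Tp(v)$, then $u\lift{E}v$.
\end{lem}
\begin{proof}
Let $U$ support $u$, with $|U|<\kappa$. For $c\in Y$ let $S_c$ be $U\cap p^{-1}(c)$ if this set is non-empty, and a one-element subset of $p^{-1}(c)$ otherwise. Define $\sigma:Y\kto X$ and $\rho:X\kto E$ by
\[
\sigma(c)=\bigvee_{x\in S_c}\eta(x),\qquad\rho(y)=\bigvee_{x\in S_{p(y)}}\eta(x,y).
\]
Substitutions preserve these joins, so $\pi_1\cdot\rho=\sigma\cdot p$ and $\pi_2\cdot\rho=1$. Put $w=v[\rho]$. Then $T\pi_2(w)=v$ and
\[
T\pi_1(w)=Tp(v)[\sigma]\sge Tp(u)[\sigma]=u[\sigma\circ p]\sge u .
\]
The last step holds because $U$ supports $u$ and $\sigma(p(x))\sge\eta(x)$ for $x\in U$.
\end{proof}

We can now state the main result.

\begin{thm}\label{thm:main}
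Let $T$ be any ordered saturation monad on $\Set$. Each coalgebra $\alpha:X\to TX$ has a greatest weak bisimulation $\approx_\alpha$, and
\[
{\sim_{\alpha^{*}}}\subseteq{\approx_\alpha}\subseteq{\simeq_{\alpha^{*}}}.
\]
If $\alpha$ is countably branching, then an equivalence relation is a weak bisimulation on $\alpha$ if and only if it is a congruence of $\alpha^{*}$. In particular
\[
{\approx_\alpha}={\simeq_{\alpha^{*}}}.
\]
The same holds if $T$ has $\kappa$-small joins and $\alpha$ has branching below $\kappa$.
\end{thm}
\begin{proof}
Lemma~\ref{lem:sound} gives the first statement, and shows that an equivalence relation which is a weak bisimulation is a congruence of $\alpha^{*}$. Conversely, let $T$ have $\kappa$-small joins, let $\alpha$ have branching below $\kappa$, and let $E$ be a congruence of $\alpha^{*}$ with quotient map $p$. For $(x,y)\in E$ we have
\begin{equation}\label{eq:cong}
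Tp(\alpha(x))\sle Tp(\alpha^{*}(x))=Tp(\alpha^{*}(y)).
\end{equation}
Lemma~\ref{lem:witness} yields $\alpha(x)\lift{E}\alpha^{*}(y)$, so $E$ is a weak bisimulation by Lemma~\ref{lem:pointwise}. For $\kappa=\aleph_1$ the assumption on $T$ holds by Theorem~\ref{thm:structure}.
\end{proof}

\begin{exa}
The monads $\mathcal{K}_L$ of Example~\ref{exa:KL} have $\kappa$-small joins for every $\kappa$. So does the monad $Q^{(-)}$ of $Q$-valued sets, for any unital quantale $Q$; it is an ordered saturation monad by Theorem~\ref{thm:cpo}. Hence ${\approx_\alpha}={\simeq_{\alpha^{*}}}$ for all their coalgebras. Theorem~6.8 of \cite{Brengos15} does not apply to $\mathcal{K}_2$ \cite{HansenKupke}, nor to $Q^{(-)}$ when the lattice $Q$ is not distributive \cite{GummSchroeder}, since these functors do not weakly preserve pullbacks.
\end{exa}

The weak coinduction principle \cite[Theorem~6.10]{Brengos15} extends in the same way.

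\begin{cor}\label{cor:coinduction}
Let $\zeta$ be a final $T$-coalgebra and let $\alpha$ be countably branching. Then
\[
x\approx_\alpha y\iff\beh_{\zeta^{*}}(\beh_\alpha(x))=\beh_{\zeta^{*}}(\beh_\alpha(y)).
\]
If every element of every $TX$ has a countable support, then $\zeta$ exists and the equivalence holds for all $\alpha$.
\end{cor}
\begin{proof}
By Lemma~\ref{lem:basic}(2), $\beh_\alpha$ is a homomorphism from $\alpha^{*}$ to $\zeta^{*}$. Thus $\beh_{\zeta^{*}}\circ\beh_\alpha=\beh_{\alpha^{*}}$, and the kernel of this map is ${\simeq_{\alpha^{*}}}={\approx_\alpha}$. A $\Set$-functor whose elements have supports of bounded size is accessible, and hence has a final coalgebra \cite{Barr}.
\end{proof}

\subsection{Arbitrary coalgebras}
We now identify the monads for which no restriction on branching is needed. Say that $T$ has the \emph{lax kernel property} if, for each surjection $p:X\to Y$ with kernel $E$ and all $u,v\in TX$,
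\[
Tp(u)\sle Tp(v)\quad\text{implies}\quad u\lift{E}v .
\]
It suffices to check this when $Tp(u)=Tp(v)$, since $u$ can be replaced by $u\vee v$. In particular, weak preservation of kernel pairs implies the lax kernel property. Say that $T$ \emph{has a bottom} if some $\bot\in T\varnothing$ is mapped to a least element of every $(TX,\sle)$.

\begin{thm}\label{thm:criterion}
For an ordered saturation monad $T$ on $\Set$ the following are equivalent:
\begin{enumerate}
\item $T$ has the lax kernel property;
\item for every $\alpha$, an equivalence relation is a weak bisimulation on $\alpha$ if and only if it is a congruence of $\alpha^{*}$;
\item for every $\alpha$, the equivalence relation generated by any weak bisimulation is a weak bisimulation;
\item for every $\alpha$ and every equivalence relation $O$ on its carrier, the greatest weak bisimulation contained in $O$ is an equivalence relation.
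\end{enumerate}
They imply ${\approx_\alpha}={\simeq_{\alpha^{*}}}$ for all $\alpha$. If $T$ has a bottom, then the following are also equivalent to each other:
\begin{enumerate}\setcounter{enumi}{4}
\item $T$ weakly preserves kernel pairs;
\item for every $\alpha$, the equivalence relation generated by any weak bisimulation is a strong bisimulation on $\alpha^{*}$.
\end{enumerate}
\end{thm}
\begin{proof}
By \eqref{eq:cong} and Lemmas~\ref{lem:pointwise} and \ref{lem:sound}(3), (1) implies (2). By Lemma~\ref{lem:sound}(3), (2) implies (3) and ${\approx_\alpha}={\simeq_{\alpha^{*}}}$, and (5) implies (6). Clearly (3) implies (4). To get (3) from (4), let $O$ be the generated equivalence relation.

The two remaining implications use one construction. Let $p:X\to Y$ be a surjection with kernel $E$, and let $Tp(u)=Tp(v)$. Put $W=X+Y+Z$ with $Z=\{z_0,z_1,z_2\}$. We regard elements of $TX$ and $TY$ as elements of $TW$. Define $\alpha:W\to TW$ to be $\eta$ on $X+Y$, and
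\[
\alpha(z_1)=u,\qquad\alpha(z_2)=v,\qquad\alpha(z_0)=Tp(u).
\]
The arrow $\delta=1\vee\alpha$ is $\eta$ on $X+Y$. So $\delta\cdot\alpha=\alpha$ and $\delta\cdot\delta=\delta$, whence $\alpha^{*}=1\vee\alpha$. Let $f:W\to W$ be $p$ on $X$, the identity on $Y$, and constantly $z_0$ on $Z$. It is an idempotent homomorphism from $\alpha$ to itself. By Lemma~\ref{lem:sound}(2), its kernel $F$ is generated by a weak bisimulation. Note that $(z_1,z_2)\in F$.

Choose a section $m$ of $p$ and put $h=[\mathit{id},m]:X+Y\to X$. Let $\Delta:X\to E$ be the diagonal. For $d\in TX$ define $k:W\kto X$ and $k':F\kto E$ by
\[
k(a)=\begin{cases}\eta(h(a))&a\in X+Y,\\ d&a\in Z,\end{cases}\qquad
k'(a,b)=\begin{cases}\eta(h(a),h(b))&a,b\in X+Y,\\ T\Delta(d)&a,b\in Z.\end{cases}
\]
Then $\pi_i\cdot k'=k\cdot\pi_i$ for $i=1,2$. Hence for each $w\in TF$ we have
\begin{equation}\label{eq:retract}
T\pi_i(w[k'])=T\pi_i(w)[k],\qquad\alpha^{*}(z_1)[k]=d\vee u,\qquad\alpha^{*}(z_2)[k]=d\vee v .
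\end{equation}

Assume (3). Then some $w\in TF$ witnesses $\alpha^{*}(z_1)\lift{F}\alpha^{*}(z_2)$. For $d=v$, \eqref{eq:retract} shows that $w[k']$ witnesses $u\lift{E}v$. This proves (1).

Assume (6). Then some $w\in TF$ has $T\pi_i(w)=\alpha^{*}(z_i)$ for $i=1,2$. For $d=\bot$, \eqref{eq:retract} shows that $w[k']$ projects onto $u$ and $v$. So $T$ weakly preserves kernel pairs of surjections. Each injection has a retraction in $\Kl(T)$, which sends the points outside the image to $\bot$. Thus $T$ preserves injections, and (5) follows by factorizing an arbitrary map through its image.
\end{proof}

The following corollary contains \cite[Theorem~6.8]{Brengos15}. It needs neither monotonic cotupling nor any lax preservation of pullbacks.

\begin{cor}\label{cor:kernel}
If an ordered saturation monad on $\Set$ weakly preserves kernel pairs, then ${\sim_{\alpha^{*}}}={\approx_\alpha}={\simeq_{\alpha^{*}}}$ for every coalgebra $\alpha$.
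\end{cor}
\begin{proof}
The congruence $\simeq_{\alpha^{*}}$ is a strong bisimulation on $\alpha^{*}$, so both inclusions of Theorem~\ref{thm:main} are equalities.
\end{proof}

\section{Optimality of the comparison}\label{sec:counter}

One could hope that the restriction on branching in Theorem~\ref{thm:main} is an artefact of the proof. In this section we show that it is not. We use labelled transition systems with visible labels $a,b,c$ in which a state that has a $b$-step and a $c$-step to the same target also has an $a$-step to it. The closed sets of labels then form a non-distributive lattice, which is a known obstacle to weak preservation of kernel pairs \cite{GummSchroeder}. We combine this with different bounds on the numbers of steps with different labels.

\subsection{The monad}
Fix an uncountable regular cardinal $\kappa$ and put $\Sigma_\tau=\{a,b,c,\tau\}$. The functor $\mathcal{P}(\Sigma_\tau\times\mathcal{I}d)$ is a monad \cite[Section~3.1]{Brengos15} with $\eta(x)=\{(\tau,x)\}$ and
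\[
u[\sigma]=\bigcup_{(\tau,y)\in u}\sigma(y)\ \cup\bigcup_{(\ell,y)\in u}\{(\ell,z)\mid(\tau,z)\in\sigma(y)\}.
\]
Call $u\subseteq\Sigma_\tau\times X$ \emph{small} if $|u|\leqslant\kappa$ and fewer than $\kappa$ of its elements have a label other than $a$. By regularity, the small sets form a submonad and are closed under unions of fewer than $\kappa$ sets. They are also closed under the closure operator
\[
\cl(u)=u\cup\{(a,x)\mid(b,x)\in u\text{ and }(c,x)\in u\}.
\]
Let $T_\kappa X$ be the set of small closed subsets of $\Sigma_\tau\times X$, ordered by inclusion. We keep the unit, and define substitution by $(u,\sigma)\mapsto\cl(u[\sigma])$.

\begin{lem}\label{lem:Tkappa}
With the pointwise order, $T_\kappa$ is an ordered saturation monad. It has $\kappa$-small joins, an $\omega$-cpo enriched Kleisli category and a final coalgebra.
\end{lem}
\begin{proof}
We claim that
\begin{equation}\label{eq:cl}
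\cl(\cl(u)[\sigma])=\cl(u[\sigma])=\cl(u[\cl\circ\sigma]).
\end{equation}
A pair $(a,y)$ added to $u$ by $\cl$ contributes only pairs $(a,z)$ with $(\tau,z)\in\sigma(y)$. A pair $(a,z)$ added to $\sigma(y)$ contributes only itself, and only if $(\tau,y)\in u$. In both cases $(b,z)$ and $(c,z)$ lie in $u[\sigma]$, which proves the claim.

By \eqref{eq:cl} the monad laws pass to $T_\kappa$. The join of fewer than $\kappa$ elements is the closure of their union. Since $u[\sigma]$ preserves unions in $u$ and in $\sigma$, \eqref{eq:cl} shows that Kleisli composition preserves these joins in each argument. So $\Kl(T_\kappa)$ is $\omega$-cpo enriched, and Theorem~\ref{thm:cpo} applies. The order is pointwise, so it is the canonical one. Each element has a support of size at most $\kappa$, so a final coalgebra exists \cite{Barr}.
\end{proof}

\subsection{The coalgebras}
Let $D$ be a set with $|D|\leqslant\kappa$, containing distinct elements $d_1,d_2$. Define a $T_\kappa$-coalgebra $\alpha$ on $\{x,y,z\}+D$ by $\alpha(d)=\varnothing$ for $d\in D$ and
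\begin{align*}
\alpha(x)&=\{(b,d_1),(c,d_2)\}\cup(\{a\}\times D),\\
\alpha(y)&=\{(b,d_1),(c,d_2)\},\\
\alpha(z)&=\{(a,d_1),(b,d_1),(c,d_1)\}.
\end{align*}

\begin{thm}\label{thm:counter}
For this coalgebra $x\approx_\alpha z\approx_\alpha y$ and $x\simeq_{\alpha^{*}}y$. Moreover:
\begin{enumerate}
\item if $|D|=\kappa$, then $x\not\approx_\alpha y$, so $\approx_\alpha$ is not transitive and ${\approx_\alpha}\neq{\simeq_{\alpha^{*}}}$;
\item if $|D|=2$, then $x\approx_\alpha y$ but $x\not\sim_{\alpha^{*}}y$.
\end{enumerate}
\end{thm}
\begin{proof}
There are no $\tau$-steps, so $\alpha\cdot\alpha$ is empty and $\alpha^{*}=1\vee\alpha$. The map $f$ sending $D$ to $d_1$ and $x,y,z$ to $z$ is a homomorphism from $\alpha$ to itself. At $y$ this holds because $\cl(\{(b,d_1),(c,d_1)\})=\alpha(z)$, and elsewhere it is clear. By Lemma~\ref{lem:sound}, $x\approx_\alpha z\approx_\alpha y$ and $x\simeq_{\alpha^{*}}y$.

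Let $R$ be any relation, and let $w\in T_\kappa R$ satisfy $T_\kappa\pi_2(w)\subseteq\alpha^{*}(y)$. Since $\alpha^{*}(y)$ has no element labelled $a$, neither has $w$. Therefore $(a,d)\in T_\kappa\pi_1(w)$ only if $w$ has elements $(b,(d,e))$ and $(c,(d,e'))$ for some $e,e'$.

(1) Fewer than $\kappa$ elements of $w$ are labelled $b$. So $T_\kappa\pi_1(w)$ cannot contain $\{a\}\times D$, and $\alpha(x)\lift{R}\alpha^{*}(y)$ fails for every $R$. By Lemma~\ref{lem:pointwise}, $x\not\approx_\alpha y$.

(2) We have $x\approx_\alpha y$ by Theorem~\ref{thm:main}. If $x\sim_{\alpha^{*}}y$, then some $w$ as above has $T_\kappa\pi_1(w)=\alpha^{*}(x)$. As $(a,d_1)\in\alpha^{*}(x)$, it follows that $(c,d_1)\in\alpha^{*}(x)$, which is false.
\end{proof}

\begin{rem}
By (1), the bound on branching in Theorem~\ref{thm:main} is optimal for every uncountable regular $\kappa$. For $\kappa=\aleph_1$ we get a system with $\aleph_1$ states on which weak bisimilarity is not the kernel of any map, so Corollary~\ref{cor:coinduction} fails there as well. By (2), the conclusion of \cite[Theorem~6.8]{Brengos15} does not hold verbatim for all ordered saturation monads, even on five states. The passage to behavioural equivalence in Theorem~\ref{thm:main} is thus forced.
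\end{rem}

\section{Saturation and least fixed points}\label{sec:fix}

By \cite[Theorem~5.2]{Brengos15}, $\alpha^{*}$ is the least fixed point of $x\mapsto1\vee x\cdot\alpha$ if the hom-sets have finite joins and (S5) holds for all Kleisli arrows $f$, pure or not. Remark~5.3 of that paper asks whether the second assumption can be removed. We show that half of the statement needs no assumption, and that the other half fails.

\subsection{The fixed point equation}
Using Theorem~\ref{thm:structure}, define $\delta_\lambda$ for countable ordinals $\lambda$ by $\delta_0=1$, $\delta_{\lambda+1}=1\vee\delta_\lambda\cdot\alpha$, and joins at limit stages.

\begin{thm}\label{thm:fix}
Let $T$ be an ordered saturation monad on a category with countable coproducts. Then $\alpha^{*}=1\vee\alpha^{*}\cdot\alpha$. If $\delta_\lambda=\delta_{\lambda+1}$ for some countable $\lambda$, then $\alpha^{*}$ is the $\sle$-least fixed point of $x\mapsto1\vee x\cdot\alpha$.
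\end{thm}
\begin{proof}
Put $\gamma=1\vee\alpha^{*}\cdot\alpha$. Then $1\sle\gamma$, $\alpha\sle\gamma\sle\alpha^{*}$ and
\[
\gamma\cdot\gamma=\gamma\vee\gamma\cdot\alpha^{*}\cdot\alpha\sle\gamma\vee\alpha^{*}\cdot\alpha=\gamma .
\]
So $\gamma=\alpha^{*}$ by (S4).

Now let $\delta=\delta_\lambda=\delta_{\lambda+1}$. By induction each $\delta_\nu$ lies below every fixed point, so $\delta$ is the least one. Also $\delta\cdot\delta_\nu\sle\delta$ for all $\nu$. At successor stages this follows from $\delta\cdot\delta_{\nu+1}=\delta\vee\delta\cdot\delta_\nu\cdot\alpha\sle\delta\vee\delta\cdot\alpha=\delta$, and at limit stages from Theorem~\ref{thm:structure}(2). Thus $\delta$ is saturated and $\alpha\sle\delta$. Hence $\alpha^{*}\sle\delta$, and the two are equal.
\end{proof}

\subsection{A saturation which is not the least fixed point}
By Theorem~\ref{thm:fix}, in a counterexample the chain $\delta_\lambda$ must grow through all countable ordinals. Ordinals are a familiar source of pathological star operations in Kleene algebra (see e.g.\ \cite{Kozen}). Here we also have to secure (S4) and (S5) on all sets.

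Let $L$ be the complete chain of ordinals below $\omega_2$, extended by a new least element $\bot$ and a greatest element $\top$. Let $\mathsf{s},\mathsf{r}:L\to L$ fix $\bot$ and $\top$, and act on ordinals by
\[
\mathsf{s}(\xi)=\begin{cases}\xi+1&\xi<\omega_1,\\ \xi&\xi\geqslant\omega_1,\end{cases}\qquad\qquad\mathsf{r}(\xi)=\max(\omega_1,\xi+1).
\]
Both maps are monotonic and inflationary, and $\mathsf{s}\circ\mathsf{r}=\mathsf{r}$. Consider the well-founded terms built from variables in $X$, the constant $\top$, the operations $\mathsf{s},\mathsf{r}$, and countable (possibly empty) joins. Let $TX\subseteq\mathcal{K}_LX$ be the set of maps they define. Then $T$ is a submonad of $\mathcal{K}_L$. We order its hom-sets pointwise; they have all countable joins.

A term containing $\top$ defines the constant map $\top$. The value of a term is at least the value of each subterm. Call an occurrence of a variable \emph{guarded} if it lies in the scope of $\mathsf{s}$ or $\mathsf{r}$. For $P\subseteq X$ let $e_P\in L^X$ be $0$ on $P$ and $\bot$ elsewhere. If $t$ does not contain $\top$, then induction on $t$ shows that $t(e_P)<\top$ and
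\begin{equation}\label{eq:occ}
\begin{aligned}
t(e_P)\geqslant0&\iff\text{an element of $P$ occurs in $t$},\\
t(e_P)\geqslant1&\iff\text{an element of $P$ has a guarded occurrence in $t$},\\
t(e_P)\geqslant\omega_1&\iff\text{an element of $P$ occurs in the scope of $\mathsf{r}$ in $t$}.
\end{aligned}
\end{equation}
Given $\alpha:X\to TX$, draw an \emph{edge} $x\to y$ if $\alpha(x)(e_{\{y\}})\geqslant0$, and call it \emph{guarded} if this value is at least $1$. A state is \emph{divergent} if it starts an infinite path with infinitely many guarded edges, and \emph{convergent} otherwise. Successors of convergent states are convergent. If $\alpha(x)=\top$, then $x$ has a guarded loop and is divergent. Recall $\alpha^\mu$ from Example~\ref{exa:KL}.

\begin{lem}\label{lem:conv}
If $x$ is convergent, then $\alpha^\mu(x)$ is defined by a term whose variables are convergent states.
\end{lem}
\begin{proof}
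For each convergent $y$, flatten the outer joins of a term for $\alpha(y)$ to write $\alpha(y)=\bigvee_{z\in B(y)}z\vee g_y$. Here $B(y)$ is countable and all occurrences of variables in $g_y$ are guarded. Let $U(x)$ be the least set containing $x$ and containing $B(y)$ along with each of its elements $y$. It is countable. We claim that for $v\in L^X$, $w=\alpha^\mu(v)$ and convergent $x$,
\begin{equation}\label{eq:unfold}
w_x=\bigvee_{y\in U(x)}\bigl(v_y\vee g_y(w)\bigr).
\end{equation}
The inequality $\geqslant$ follows from $v\leqslant w$ and $\alpha(w)\leqslant w$. Let $w'\leqslant w$ be given by the right-hand side on convergent states, and by $w$ elsewhere. Then $v\leqslant w'$. Also $\alpha(w')\leqslant w'$: at a divergent state this follows from $w'\leqslant w$, and at a convergent state $x$ from $g_x(w')\leqslant g_x(w)$ and $U(z)\subseteq U(x)$ for $z\in B(x)$. So $w\leqslant w'$, which proves the claim.

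Write $x\succ z$ if $z$ occurs in $g_y$ for some $y\in U(x)$. In this case there is a path from $x$ to $z$ with a guarded edge. So $\succ$ is well-founded on convergent states, and the lemma follows from \eqref{eq:unfold} by induction.
\end{proof}

\begin{lem}\label{lem:div}
If $\beta:X\to TX$ is saturated and $x_0$ is divergent for $\beta$, then $\beta(x_0)=\top$.
\end{lem}
\begin{proof}
Suppose that $\beta(x_0)\neq\top$. Let $x_0\to x_1\to\cdots$ have infinitely many guarded edges. Put $P=\{x_0,x_1,\ldots\}$ and $w=\beta(e_P)$. Then $e_P\leqslant w=\beta(w)$ and $w_{x_0}<\top$. If $w_{x_i}<\top$, then $\beta(x_i)\neq\top$, so $x_{i+1}$ occurs in any term for $\beta(x_i)$. Hence $w_{x_i}=\beta(x_i)(w)\geqslant w_{x_{i+1}}$. The ordinals $w_{x_i}$ therefore do not increase, and from some point on they equal their minimum $\rho$.

Choose a guarded edge $x_i\to x_{i+1}$ beyond that point, and a term $t$ for $\beta(x_i)$. Then $t(w)=t(e_P)=\rho$. If $\rho<\omega_1$, the guarded occurrence of $x_{i+1}$ gives $t(w)\geqslant\rho+1$. If $\rho\geqslant\omega_1$, then by \eqref{eq:occ} an element of $P$ occurs in the scope of $\mathsf{r}$, so $t(w)\geqslant\mathsf{r}(\rho)>\rho$. Both cases are contradictory.
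\end{proof}

\begin{lem}\label{lem:divnat}
Let $f:X\to Y$, $\alpha:X\to TX$ and $\beta:Y\to TY$. If $f\cdot\alpha\leqslant\beta\cdot f$ and $x$ is divergent, then so is $f(x)$. If $f\cdot\alpha\geqslant\beta\cdot f$ and $f(x)$ is divergent, then so is $x$.
\end{lem}
\begin{proof}
In the first case $\beta(f(x))(e_{\{f(y)\}})\geqslant\alpha(x)(e_{\{y\}})$, so $f$ preserves edges and guarded edges. In the second case $\alpha(x)(e_{f^{-1}(y')})\geqslant\beta(f(x))(e_{\{y'\}})$. By \eqref{eq:occ}, either $\alpha(x)=\top$, or each edge $f(x)\to y'$ lifts to an edge $x\to y$ with $f(y)=y'$, which is guarded if the given edge is. Lifting a divergent path step by step, we either obtain a divergent path or reach a state on which $\alpha$ is $\top$. Either way $x$ is divergent.
\end{proof}

\begin{thm}\label{thm:notleast}
The monad $T$ is an ordered saturation monad. On a one-element set it has a coalgebra $\alpha$ for which $x\mapsto1\vee x\cdot\alpha$ has a least fixed point strictly below $\alpha^{*}$.
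\end{thm}
\begin{proof}
Put $\alpha^{*}(x)=\alpha^\mu(x)$ if $x$ is convergent, and $\alpha^{*}(x)=\top$ otherwise. By Lemma~\ref{lem:conv} this lies in $TX$. Conditions (S1) and (S2) hold because $\alpha^\mu\leqslant\alpha^{*}$. Condition (S3) is trivial at divergent states. At a convergent state $x$, Lemma~\ref{lem:conv} gives $\alpha^{*}(x)[\alpha^{*}]=\alpha^\mu(x)[\alpha^\mu]=\alpha^\mu(x)$.

For (S4), let $\beta\geqslant\alpha$ be saturated. Then $\alpha^\mu\leqslant\beta$ by Example~\ref{exa:KL}. A state divergent for $\alpha$ is divergent for $\beta$ by Lemma~\ref{lem:divnat}, and $\beta$ is $\top$ there by Lemma~\ref{lem:div}. So $\alpha^{*}\leqslant\beta$.

For (S5), fix $x$ and consider the required inequality at $x$. If the state on its larger side is divergent, that side is $\top$. Otherwise $x$ and $f(x)$ are both convergent by Lemma~\ref{lem:divnat}, and the inequality holds by Example~\ref{exa:KL}.

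Finally, on the set $\{z\}$ put $\alpha(z)=\mathsf{s}(z)$ and $\gamma(z)=\mathsf{r}(z)$. The state $z$ has a guarded loop, so $\alpha^{*}(z)=\top\neq\gamma(z)$. On the other hand,
\[
(1\vee\gamma\cdot\alpha)(z)=z\vee\mathsf{s}(\mathsf{r}(z))=\gamma(z).
\]
If $\gamma'$ is any fixed point, then $\xi=\gamma'(z)(e_{\{z\}})$ satisfies $0\leqslant\xi$ and $\mathsf{s}(\xi)\leqslant\xi$. Thus $\xi\geqslant\omega_1$. By \eqref{eq:occ}, either $\gamma'(z)=\top$ or $z$ occurs in the scope of $\mathsf{r}$ in a term for $\gamma'(z)$. In both cases $\gamma\leqslant\gamma'$.
\end{proof}

\section{Summary and future work}\label{sec:summary}

The axioms of an ordered saturation monad already contain countable choice between computations. This is enough for the two approaches to weak bisimulation to agree on all countably branching coalgebras over $\Set$, once the saturated system is compared by behavioural equivalence. For larger branching they may disagree, and the lax kernel property tells exactly when they give the same equivalence relations.

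Three points remain open. First, Theorem~\ref{thm:criterion} concerns all weak bisimulation equivalences or, equivalently, the greatest weak bisimulations within all partitions of the state space. We have not characterized the monads for which only the equality ${\approx_\alpha}={\simeq_{\alpha^{*}}}$ holds for all $\alpha$. Second, we do not know whether the given order can differ from the canonical one, although by Theorem~\ref{thm:structure} and Lemma~\ref{lem:pointwise} this affects neither saturation nor weak bisimulation. Third, Theorem~\ref{thm:structure} holds over any category with countable coproducts, whereas Lemma~\ref{lem:witness} uses elements and choice. A version of this lemma for nominal sets or measurable spaces would carry the comparison over to those settings.

\begin{thebibliography}{99}

\bibitem{AczMen} P.~Aczel and N.~Mendler. A final coalgebra theorem. In \emph{Category Theory and Computer Science}, LNCS 389, pages 357--365, 1989.

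\bibitem{Barr} M.~Barr. Terminal coalgebras in well-founded set theory. \emph{Theoret. Comput. Sci.}, 114:299--315, 1993.

\bibitem{Brengos14} T.~Brengos. On coalgebras with internal moves. In \emph{CMCS 2014}. arXiv:1402.6281.

\bibitem{Brengos15} T.~Brengos. Weak bisimulation for coalgebras over order enriched monads. \emph{Log. Methods Comput. Sci.}, 11(2:14):1--44, 2015. arXiv:1310.3656.

\bibitem{BMP} T.~Brengos, M.~Miculan and M.~Peressotti. Behavioural equivalences for coalgebras with unobservable moves. \emph{J. Log. Algebr. Methods Program.}, 84:826--852, 2015. arXiv:1411.0090.

\bibitem{Relators} S.~Goncharov, D.~Hofmann, P.~Nora, L.~Schr\"oder and P.~Wild. Relators and notions of simulation revisited. In \emph{LICS 2025}. arXiv:2502.01790.

\bibitem{GonPat} S.~Goncharov and D.~Pattinson. Coalgebraic weak bisimulation from recursive equations over monads. In \emph{ICALP 2014}. arXiv:1404.1215.

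\bibitem{GummSchroeder} H.~P. Gumm and T.~Schr\"oder. Monoid-labeled transition systems. \emph{Electron. Notes Theor. Comput. Sci.}, 44(1), 2001.

\bibitem{HansenKupke} H.~H. Hansen and C.~Kupke. A coalgebraic perspective on monotone modal logic. \emph{Electron. Notes Theor. Comput. Sci.}, 106:121--143, 2004.

\bibitem{HughesJacobs} J.~Hughes and B.~Jacobs. Simulations in coalgebra. \emph{Theoret. Comput. Sci.}, 327:71--108, 2004.

\bibitem{Kozen} D.~Kozen. On Kleene algebras and closed semirings. In \emph{MFCS 1990}, LNCS 452, pages 26--47, 1990.

\bibitem{MartiVenema} J.~Marti and Y.~Venema. Lax extensions of coalgebra functors and their logic. \emph{J. Comput. System Sci.}, 81:880--900, 2015.

\bibitem{Milner} R.~Milner. \emph{Communication and Concurrency}. Prentice Hall, 1989.

\bibitem{Rutten} J.~J.~M.~M. Rutten. Universal coalgebra: a theory of systems. \emph{Theoret. Comput. Sci.}, 249:3--80, 2000.

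\bibitem{Seal} G.~J. Seal. A Kleisli-based approach to lax algebras. \emph{Appl. Categ. Structures}, 17:75--89, 2009. arXiv:math/0510281.

\bibitem{Tsampas} S.~Tsampas, C.~Williams, A.~Nuyts, D.~Devriese and F.~Piessens. Abstract congruence criteria for weak bisimilarity. In \emph{MFCS 2021}. arXiv:2010.07899.

\end{thebibliography}

\end{document}
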